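\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\N}{\mathcal N^{\rm spl}}
\newcommand{\Ms}{{\rm M}^{\rm spl}_I}
\newcommand{\Mt}{\widetilde{\rm M}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\hh}{\mathsf h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\La}{\Lambda}
\newcommand{\bL}{\breve\Lambda}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Regular Rapoport--Zink spaces at parahoric level]{The Basic Locus of Regular Ramified Unitary Rapoport--Zink Spaces at Arbitrary Parahoric Level}
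\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be odd. For every parahoric level of a ramified unitary group of signature $(n-1,1)$, we determine the reduced basic locus of a semi-stable Rapoport--Zink space which, at vertex level, is the splitting space of He--Luo--Shi. The basic locus is a union of smooth projective strata indexed by vertex lattices. We decide which strata meet, show that all scheme-theoretic intersections are smooth, compute their dimensions and connected components, and identify them with explicit varieties of Deligne--Lusztig type. In suitable formal coordinates, all the strata through a point are linear subspaces. The stratification of Zachos--Zhao is the case of a single vertex lattice.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{}
This paper describes the reduced basic locus of regular ramified unitary Rapoport--Zink (RZ) spaces of signature $(n-1,1)$, with no restriction on the parahoric level. Regular spaces are the natural setting for arithmetic intersection numbers, and their basic loci enter both the Kudla--Rapoport conjecture \cite{HLSY} and arithmetic transfer \cite{RSZ,LRZ}.

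At an inert prime, the Bruhat--Tits (BT) stratification was found by Vollaard and Vollaard--Wedhorn \cite{Vol,VW} at hyperspecial level, and by Muller \cite{Mu} at every parahoric level. At a ramified prime, the canonical RZ space was treated by Rapoport--Terstiege--Wilson \cite{RTW} and Wu \cite{Wu} for special choices of a vertex lattice, and by He--Luo--Shi \cite{HLS2} for any vertex lattice. After perfection, G\"ortz--He--Nie \cite{GHN} decompose it into Deligne--Lusztig varieties at every parahoric level.

In the ramified case, however, the canonical space is seldom regular, and its closed strata are usually singular. Kr\"amer \cite{Kr} resolved it at self-dual level, and the basic locus of her model is described in \cite{HLSY}. For an arbitrary vertex lattice, a semi-stable space was constructed in \cite{HLS1,ZZ1}. Its BT stratification is the main theorem of Zachos--Zhao \cite{ZZ}, which is the closest earlier result. The companion paper \cite{ZZ2} treats a partial resolution at vertex level and names deeper levels as an open direction. The recent semi-stable models of \cite{YZZ} concern maximal levels of other groups.

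Here the vertex lattice is replaced by an arbitrary chain of vertex lattices. Every parahoric subgroup is the connected stabilizer of such a chain (cf.\ \cite[\S1.2.3]{PR3}). The recipe used at vertex level no longer works: the flat closure of the Pappas--Rapoport splitting model \cite{PR2} has non-reduced special fiber for almost every longer chain (Proposition \ref{full}). We therefore keep only about half of the splitting lines.

\subsection{}\label{details}
To state the result, let $F/F_0$ be a ramified quadratic extension of $p$-adic fields, $p$ odd, with residue field $k$ and uniformizers $\pi$ and $\pi_0=\pi^2$. Let $n\ge3$ and fix a non-empty set of integers
\[
I=\{h_1<\dots<h_r\}\subset[0,n/2].
\]
The space $\N_I$ over $\operatorname{Spf}O_{\breve F}$ classifies chains of isogenies $X_r\to\dots\to X_1$ of framed hermitian $O_F$-modules of types $2h_r,\dots,2h_1$, with splitting lines for $X_1,X_1^\vee,\dots,X_r^\vee$, subject to one quadratic condition (Definition \ref{defN}). It is regular of dimension $n$ and semi-stable. For $I=\{h\}$ it is the space studied in \cite{HLS1,ZZ}.

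The framing object determines an $n$-dimensional hermitian space $C$ over $F$. If $h_r=n/2$ we assume that $C$ is non-split, as is necessary at this level (see \cite[\S3]{RSZ}). A \emph{vertex lattice of type $2t$} is a lattice $\La\subset C$ with $\pi\La^\sharp\subset\La\subset\La^\sharp$ and $\dim\La^\sharp/\La=2t$. Its \emph{position} is
\[
0\ \text{ if }t<h_1,\qquad 1\ \text{ if }t=h_1,\qquad j\ \text{ if }h_{j-1}<t\le h_j,\qquad r+1\ \text{ if }t>h_r,
\]
where $2\le j\le r$. To each $\La$ we attach a closed subscheme $\cS(\La)$ of the special fiber of $\N_I$ (Definition \ref{defS}). Positions $0$ and $r+1$ generalize the $\mathcal Y$- and $\mathcal Z$-strata of \cite{ZZ}, and position $1$ the exceptional divisors. The other positions do not occur at vertex level.

An \emph{$I$-flag} is a non-empty set $\Delta$ of vertex lattices, totally ordered by inclusion, with at most one member in each of the positions $0,1,r+1$ and at most two in each other position. Put $\cS(\Delta)=\bigcap_{\La\in\Delta}\cS(\La)$. All intersections are scheme-theoretic. Let $c(\Delta)$ be the sum, over the occupied positions, of the positive integers
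\begin{equation}\label{codim}
\begin{gathered}
c_0=1+h_1+t,\qquad c_1=1,\qquad c_{r+1}=n-h_r-t,\\
c_j=1+(h_j-h_{j-1})+(t'-t)\quad(2\le j\le r).
\end{gathered}
\end{equation}
Here $2t\le2t'$ are the types of the members in that position, with $t'=t$ if there is only one. Let $\langle\Delta\rangle$ be the set of vertex lattices that contain a member of $\Delta$ of position $0$, or are contained in a member of position $r+1$, or lie between two (possibly equal) members of the same position. Put
\[
\cS^\circ(\Delta)=\cS(\Delta)\setminus\bigcup_{\La\notin\langle\Delta\rangle}\cS(\La).
\]

Finally, let $\Sigma$ be a finite non-empty set of vertex lattices, and $\Sigma_j$ its part of position $j$. The \emph{extremal lattices} of a non-empty $\Sigma_j$ are the intersection of its members, if $j\le r$, and their sum, if $j\ge1$. We call $\Sigma$ \emph{admissible} if the extremal lattices of each $\Sigma_j$ are vertex lattices of position $j$, and all of them together are totally ordered. They then form an $I$-flag $\Sigma^\flat$.

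\begin{Theorem}\label{main}
For every $I$, the reduced basic locus has the Bruhat--Tits stratification
\[
\N_{I,\rm red}=\bigcup_{\La}\cS(\La)=\bigsqcup_{\Delta}\cS^\circ(\Delta),
\]
where $\La$ runs over the vertex lattices and $\Delta$ over the $I$-flags.
\begin{enumerate}
\item Each $\cS(\Delta)$ is smooth and projective of pure dimension $n-c(\Delta)$, and $\cS^\circ(\Delta)$ is open and dense in it. It is irreducible if $h_r<n/2$, and it has exactly two connected components if $h_r=n/2$.
\item The incidence relations are as follows.
\begin{itemize}
\item[(i)] The intersection $\bigcap_{\La\in\Sigma}\cS(\La)$ is non-empty if and only if $\Sigma$ is admissible. It then equals $\cS(\Sigma^\flat)$.
\item[(ii)] We have $\cS(\Delta)\subset\cS(\Delta')$ if and only if $\Delta'\subset\langle\Delta\rangle$.
\item[(iii)] The irreducible components of $\N_{I,\rm red}$ are the connected components of those $\cS(\La)$ for which $t=0$, or $h_1\le t\le h_r$, or $t>h_r$ and $\La$ is a minimal vertex lattice.
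\end{itemize}
\item Each $\cS(\Delta)$ is isomorphic to an explicit variety of Deligne--Lusztig type in a product of Grassmannians (\S\ref{secDL}). If $h_1<t\le h_r$, then $\cS(\La)$ is the product of such a variety for a symplectic group and one for an orthogonal group.
\item The completed local ring of $\N_I$ at any closed point $z$ has regular parameters $\xi_1,\dots,\xi_n$, with $\pi=\xi_1\cdots\xi_s$ for some $s$, such that every $\cS(\La)$ through $z$ is cut out in the special fiber by $k$-linear forms in $\xi_1,\dots,\xi_n$.
\end{enumerate}
\end{Theorem}

For example, at Iwahori level with $n$ odd, every $\cS(\La)$ is an irreducible component. Its dimension is $n-1$ for self-dual $\La$, and $n-2$ otherwise.

For $r=1$ we recover \cite[Theorem 1.1]{ZZ}, with two corrections that are explained in the Appendix. Parts (3) and (4) have no counterpart in that paper. We also obtain a moduli description of the vertex-level space, which is asked for in \cite[\S1]{HLS1}. Like \cite{ZZ}, we do not treat $p=2$.

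The local input for Theorem \ref{main} concerns the splitting model $\Ms$ of $\N_I$ and the strata models $\cM(\Delta)$ inside its special fiber.

\begin{Theorem}\label{models}
\begin{enumerate}
\item The scheme $\Ms$ is flat over $O_{\breve F}$ and regular of dimension $n$. Its special fiber is a reduced divisor with simple normal crossings.
\item Each $\cM(\Delta)$ is smooth of pure dimension $n-c(\Delta)$.
\end{enumerate}
\end{Theorem}

The method of strata models is due to He--Luo--Shi \cite{HLS2} and was adapted to splitting models in \cite{ZZ2,ZZ}. In place of their affine charts we use a single system of multi-homogeneous coordinates. In it, $\Ms$ is given by $r$ quadrics and one equation of Drinfeld type, and the strata models are linear sections.

The spaces and their strata are defined in \S\ref{secRZ}, and Theorem \ref{models} is proved in \S\ref{secM}. Section \ref{secBl} shows what goes wrong if all splitting lines are added. The local and global geometry of the strata occupies \S\ref{secP}, and the proof of Theorem \ref{main} is completed in \S\ref{secBT}. The Appendix returns to vertex level.

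\section{Rapoport--Zink spaces}\label{secRZ}
\subsection{Preliminaries}
Let $\breve F_0$ and $\breve F$ be the completed maximal unramified extensions, with residue field $\bar k$. Let $S$ be an $O_{\breve F}$-scheme on which $\pi$ is locally nilpotent, and $\bar S$ its special fiber.

We use the relative theory of strict biformal $O_{F_0}$-modules; see \cite{ACZ,Mih} and the summary in \cite[\S3.1]{HLS2}. Such an $X$ over $S$ has a dual $X^\vee$ and a covariant crystal, whose value $D(X)$ on $S$ contains the Hodge filtration $\Fil(X)$. There is a perfect pairing $\langle\,,\rangle$ between $D(X)$ and $D(X^\vee)$, for which the Hodge filtrations are orthogonal complements. By Grothendieck--Messing theory, lifts of $X$ along a square-zero thickening correspond to lifts of $\Fil(X)$, and a homomorphism lifts if and only if it respects the lifted filtrations. The locus where a quasi-homomorphism is a homomorphism is closed \cite[Proposition 2.9]{RZ}.

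A \emph{hermitian $O_F$-module of type $2h$} is such an $X$, of relative height $2n$ and dimension $n$, with an $O_F$-action $\iota$ and a polarization $\lambda$. We require that the Rosati involution induces conjugation on $O_F$, and that $\ker\lambda\subset X[\iota(\pi)]$ has order $|k|^{2h}$. We give $X^\vee$ the action for which $\lambda$ is $O_F$-linear, and define $\lambda':X^\vee\to X$ by $\lambda'\lambda=\iota(\pi)$.

The module $D=D(X)$ is locally free of rank $n$ over $O_F\otimes_{O_{F_0}}\cO_S$ \cite[3.23]{RZ}. Write $\Pi=\pi\otimes1$, $\pi=1\otimes\pi$ and $\bar D=D/(\Pi-\pi)D$. Then $\Pi+\pi$ induces an isomorphism $\bar D\cong\ker(\Pi-\pi)$. The same holds for $X^\vee$. We have $\langle\Pi a,b\rangle=-\langle a,\Pi b\rangle$, and $(a,b)=\langle\lambda'a,b\rangle$ is a symmetric form on $D(X^\vee)$.

A \emph{splitting line} for $X$ (or likewise for $X^\vee$) is a line subbundle $\Fil^0(X)\subset\Fil(X)$ which is killed by $\Pi-\pi$ and contains $(\Pi+\pi)\Fil(X)$. We then put
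\[
\cP(X)=(\Pi+\pi)^{-1}\Fil^0(X)\subset D(X).
\]
This subbundle has rank $n+1$. It contains both $(\Pi-\pi)D(X)$ and $\Fil(X)$ with corank one.

\subsection{Unitary RZ spaces}
Fix a supersingular hermitian $O_F$-module $\mathbb X$ over $\bar k$, of any type, with rational Dieudonn\'e module $N$ and Verschiebung $V$. Put $\tau=\pi V^{-1}$ and $C=N^{\tau=1}$. Then $N=C\otimes_F\breve F$, and $C$ carries a hermitian form $\hh$, linear in the first variable, such that the polarization is
\[
\langle a,b\rangle=\tfrac12\Tr_{\breve F/\breve F_0}\bigl(\pi^{-1}\hh(a,b)\bigr)
\]
up to a unit that we suppress \cite[\S2.2]{ZZ}. Duals $K^\sharp$ are taken with respect to $\hh$, and vertex lattices in $N$ are defined as in $C$.

\begin{Definition}\label{defN}
An $S$-point of $\N_I$ is an isomorphism class of the following data.
\begin{itemize}
\item[(a)] Hermitian $O_F$-modules $(X_j,\iota_j,\lambda_j)$ of type $2h_j$, for $1\le j\le r$, with $O_F$-linear quasi-isogenies $\rho_j:X_{j,\bar S}\to\mathbb X_{\bar S}$ that preserve the polarizations, such that each $\rho_{j-1}^{-1}\rho_j$ lifts to an isogeny $X_j\to X_{j-1}$.
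\item[(b)] Splitting lines for $X_1,X_1^\vee,\dots,X_r^\vee$, each mapped into the next by the isogenies $X_1\to X_1^\vee\to\dots\to X_r^\vee$.
\end{itemize}
They are subject to the \emph{factorization condition}:
\begin{itemize}
\item[(c)] If $\alpha,\beta$ are local equations of $(\Pi-\pi)D(X_r^\vee)$ and $\Fil(X_r^\vee)$ in $\cP(X_r^\vee)$, then the quadratic form $\frac12(a,a)$ on $\cP(X_r^\vee)$ is a scalar multiple of $\alpha\beta$.
\end{itemize}
\end{Definition}

Condition (c) is closed, since $\alpha\beta$ is a nowhere vanishing section of $\operatorname{Sym}^2\cP(X_r^\vee)^*$. So $\N_I$ is a formal scheme, projective over the RZ space of the data (a) \cite{RZ,Mih}.

\begin{Proposition}\label{points}
The $\bar k$-points of $\N_I$ correspond to the following data. The first is a chain $M_r\subset\dots\subset M_1$ of vertex lattices in $N$, with $M_j$ of type $2h_j$. Write
\[
B_0=M_1,\qquad B_j=M_j^\sharp\ \ (1\le j\le r),\qquad L_j=\tau^{-1}B_j\ \ (0\le j\le r).
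\]
The second is a chain of lattices $P_0\subset\dots\subset P_r$ with
\[
B_j+L_j\subset P_j,\qquad \operatorname{length}(P_j/B_j)=1,\qquad \pi P_r\subset M_r+\tau^{-1}M_r .
\]
\end{Proposition}
\begin{proof}
Let $M_j$ be the Dieudonn\'e module of $X_j$. The group belonging to $B_j$ has $D=B_j/\pi^2B_j$ and $\Fil=\pi L_j/\pi^2B_j$. A line killed by $\Pi$ has the form $\pi^2P_j/\pi^2B_j$ with $P_j/B_j$ of length one, and then $\cP=\pi P_j/\pi^2B_j$. The line contains $\Pi\Fil$ if and only if $L_j\subset P_j$. In that case $P_j/L_j$ has length one, as $\tau$ preserves volumes, so $\pi P_j\subset B_j\cap L_j$. Hence the line lies in $\Fil$, and any $B_j$ admitting such a $P_j$ is a Dieudonn\'e lattice. The compatibility in (b) reads $P_{j-1}\subset P_j$.

The form in (c) vanishes on $\ker\alpha$ and on $\ker\beta$. If $B_r\ne L_r$, these hyperplanes are distinct and (c) holds. So does the last inclusion in the statement, since $P_r=B_r+L_r$. If $B_r=L_r$, then (c) says that $\ker\alpha$ lies in the radical. This means $\Tr\hh(P_r,B_r)\subset O_{\breve F_0}$, that is, $\pi P_r\subset M_r$.
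\end{proof}

\subsection{Bruhat--Tits strata}\label{secS}
For a lattice $\Gamma\subset C$, let $X_\Gamma$ be the group with Dieudonn\'e module $\breve\Gamma=\Gamma\otimes_{O_F}O_{\breve F}$. It satisfies $\Fil(X_\Gamma)=\Pi D(X_\Gamma)$. Let $\mathbb Y$ be the group attached in the same way to $O_F\subset F$. An $F$-linear form $\varphi$ on $C$ defines a quasi-homomorphism $\mathbb X\to\mathbb Y$, and a basis of $\Gamma^*=\{\varphi:\varphi(\Gamma)\subset O_F\}$ identifies $X_\Gamma$ with $\mathbb Y^n$.

Let $X$ be one of the groups $X_j,X_j^\vee$ over a $\bar k$-scheme. We write $X\preceq\Gamma$ if the quasi-isogeny $X\to X_\Gamma$ given by the framings is an isogeny. We write $X\prec\Gamma$ if this isogeny also kills $\Fil^0(X)$, or equivalently maps $\cP(X)$ to zero in $\bar D(X_\Gamma)$. Both conditions can be tested on generators of $\Gamma^*$, and $(\Gamma\cap\Gamma')^*=\Gamma^*+\Gamma'^*$. Therefore
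\begin{equation}\label{cap}
\text{each condition holds for $\Gamma\cap\Gamma'$ if and only if it holds for $\Gamma$ and for $\Gamma'$.}
\end{equation}

\begin{Definition}\label{defS}
For a vertex lattice $\La\subset C$, the stratum $\cS(\La)$ is the closed subfunctor of the special fiber of $\N_I$ given by the middle column below. The last column describes its $\bar k$-points.
\[
\begin{array}{c|c|c}
\text{position}&\text{condition}&\text{lattices}\\ \hline
0&X_1\prec\La&P_0\subset\bL\\
1&X_1\preceq\La&M_1=\bL\\
2\le j\le r&X_{j-1}^\vee\prec\La^\sharp\ \text{ and }\ X_j\preceq\La&P_{j-1}\subset\bL^\sharp\subset B_j\\
r+1&X_r^\vee\prec\La^\sharp&P_r\subset\bL^\sharp
\end{array}
\]
\end{Definition}

By duality, over $\cS(\La)$ the groups $X_\La$ and $X_{\La^\sharp}$ fit into the cycle of isogenies
\[
X_1\to X_1^\vee\to\dots\to X_r^\vee\xrightarrow{\lambda_r'}X_r\to\dots\to X_1,
\]
whose composite is $\iota(\pi)$. In particular there are isogenies $X_\La\to X_j^\vee\to X_{\pi^{-1}\La}$ for all $j$. As in \cite[Lemma 4.2]{VW}, it follows that $\cS(\La)$ is a projective $\bar k$-scheme. It also follows that $\cS(\La')$ can meet $\cS(\La)$ only if $\pi\La\subset\La'\subset\pi^{-1}\La$. So each stratum meets only finitely many others.

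\section{Strata models}\label{secM}
\subsection{The splitting model}
Fix a chain $M_r\subset\dots\subset M_1$ of vertex lattices in $N$ of types $2h_j$, and define $B_j$ as before. The operator $\tau$ plays no role in this section. For an $O_{\breve F}$-algebra $R$, put $D_j=B_j\otimes_{O_{\breve F_0}}R$ and $D_j'=M_j\otimes_{O_{\breve F_0}}R$. These modules form a cycle
\begin{equation}\label{cycle}
D_0\to D_1\to\dots\to D_r\xrightarrow{\lambda'}D_r'\to\dots\to D_1'=D_0,
\end{equation}
where $\lambda'$ is induced by $\pi:B_r\to M_r$.

An $R$-point of the \emph{splitting model} $\Ms$ consists of $\Pi$-stable subbundles $\cF_j\subset D_j$ of rank $n$, for $1\le j\le r$, such that the arrows of \eqref{cycle} respect the $\cF_j$ and the $\cF_j'=\cF_j^\perp\subset D_j'$, together with splitting lines in $\cF_1',\cF_1,\dots,\cF_r$ that satisfy (b) and (c). We write $\cP_0,\dots,\cP_r$ for the associated bundles of rank $n+1$.

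\subsection{Strata models}
Let $\Delta$ be an $I$-flag such that the $\bL$, for $\La\in\Delta$, and the $M_j$ are totally ordered. The \emph{strata model} $\cM(\Delta)$ is the closed subscheme of the special fiber of $\Ms$ given by the conditions of Definition \ref{defS} for all $\La\in\Delta$. Here $X\preceq\Gamma$ means that the relevant $\cF_j$ or $\cF_j'$ maps into $\Pi(\breve\Gamma\otimes_{O_{\breve F_0}}R)$, and $X\prec\Gamma$ means the same for the relevant $\cP_j$.

\subsection{Coordinates for the splitting model}
By Jordan decomposition \cite{Ja}, $B_r$ is the orthogonal sum of a unimodular lattice and of $\pi^{-1}$-modular hyperbolic planes. Choose a symplectic basis adapted to the isotropic flag $(M_j/M_r)$ in $B_r/M_r$. We obtain a free $O_{\breve F_0}$-module
\[
W=W_1\oplus\bigoplus_{j=2}^r(W_j\oplus W_j')\oplus W_{r+1},\qquad B_r=W\otimes O_{\breve F},
\]
with the following properties.
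\begin{itemize}
\item The blocks $W_1$ and $W_{r+1}$ have ranks $2h_1$ and $n-2h_r$. For $2\le j\le r$, the blocks $W_j,W_j'$ are isotropic of rank $h_j-h_{j-1}$.
\item The summands $W_1$, $W_j\oplus W_j'$, $W_{r+1}$ are orthogonal. On $W_{r+1}$, the form $\hh$ is a perfect symmetric form $\kappa$. On the others it is $\pi^{-1}\omega$, with $\omega$ perfect and alternating.
\item Multiplying the block $W_j$ by $\pi$ turns $B_j$ into $B_{j-1}$, for $1\le j\le r$. Multiplying the block $W_j'$ by $\pi$ turns $M_{j-1}$ into $M_j$.
\end{itemize}
This identifies every term of \eqref{cycle} with $W\otimes R[\Pi]$, where $\Pi^2=\pi_0$. The arrow leaving $D_{j-1}$, for $1\le j\le r+1$, is $\Pi$ on $W_j$ and the identity on the other blocks. The same holds for the arrow leaving $D_j'$ and the block $W_j'$, for $2\le j\le r$. Each $g\in\bar D$ has a unique lift $\tilde g\in W\otimes R$.

Consider lines $\ell_j\subset\bar D_j$ with preimages $\cP_j\subset D_j$, for $0\le j\le r$, and corank one subbundles $\cF_j\subset\cP_j$, for $1\le j\le r$. Locally, choose generators $g_j$ of $\ell_j$ and equations $\beta_j$ of $\cF_j$. We have $\cP_j=R\tilde g_j\oplus(\Pi-\pi)D_j$, and $\langle\,,\rangle$ identifies $\bar D_j'$ with the dual of $(\Pi-\pi)D_j$. So $\beta_j$ amounts to a unimodular pair
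\[
(g_j',w_j)\in\bar D_j'\times R,\qquad w_j=\beta_j(\tilde g_j).
\]
If $b\in D_j'$ induces $\beta_j$, then $\cF_j^\perp=\cP_j^\perp+Rb$ and $\cP_j^\perp\subset(\Pi-\pi)D_j'$. Hence
\begin{equation}\label{image}
\text{the image of $\cF_j'$ in $\bar D_j'$ is $Rg_j'$.}
\end{equation}
Let $u_j$ be the $W_j$-block of $g_{j-1}$, and let $u_j'$ be the $W_j'$-block of $g_j'$.

We claim that on $\Ms$ there are unique \emph{scalars} $x_1,\dots,x_r,y_1,\dots,y_{r+1}$ such that
\begin{equation}\label{vec}
g_{j-1}\mapsto x_jg_j,\qquad g_r\mapsto y_{r+1}g_r',\qquad g_j'\mapsto y_jg_{j-1}',\qquad g_1'=y_1g_0
\end{equation}
under the arrows of \eqref{cycle}, and such that the following expressions vanish:
\begin{equation}\label{quad}
\begin{aligned}
Q_j&=y_jw_{j-1}-x_jw_j-\omega(u_j,u_j')\qquad(2\le j\le r),\\
Q_{r+1}&=y_{r+1}w_r-\tfrac12\kappa(u_{r+1},u_{r+1}).
\end{aligned}
\end{equation}
The $x_j$ come from (b). The scalar $y_1$ comes from \eqref{image} and $\cF_1'\subset\cP_0$.

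For $2\le j\le r$, the bundle $\cF_{j-1}$ maps into $\cF_j$ exactly when $\beta_j$ pulls back to a multiple $y_j\beta_{j-1}$. On $(\Pi-\pi)D_{j-1}$ this says $g_j'\mapsto y_jg_{j-1}'$. The image of $\tilde g_{j-1}$ is $x_j\tilde g_j+(\Pi-\pi)u_j$, and
\[
\beta_j\bigl((\Pi-\pi)u_j\bigr)=\langle\Pi u_j',(\Pi-\pi)u_j\rangle=\omega(u_j,u_j'),
\]
where the factor $\Pi$ appears because $M_j$ has the block $\pi W_j'$. So on $\tilde g_{j-1}$ the condition says $Q_j=0$.

Finally, for $a=s\tilde g_r+d$ with $d\in(\Pi-\pi)D_r$, we have
\[
\tfrac12(a,a)=s\bigl(\tfrac s2\kappa(u_{r+1},u_{r+1})+\langle\lambda'\tilde g_r,d\rangle\bigr).
\]
So (c) is equivalent to $g_r\mapsto y_{r+1}g_r'$ and $Q_{r+1}=0$ for some $y_{r+1}$. This proves the claim, uniqueness being a consequence of unimodularity. Note that each scalar is a local expression for a map of line bundles defined without reference to $W$.

Let ${\rm M}'$ be the projective scheme of all $(\ell_j,\cF_j)$ that satisfy \eqref{vec} and \eqref{quad} for some scalars. It contains $\Ms$ as a closed subscheme. Let $\Mt\to{\rm M}'$ be the $\mathbb G_m^{2r+1}$-torsor of choices of the $g_j$ and $\beta_j$. Following $g_0$ once around the cycle gives
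\begin{equation}\label{prod}
x_1\cdots x_r\,y_1\cdots y_{r+1}=\pi .
\end{equation}
By \eqref{vec}, the $W_j$-block of any vector $g$ in the cycle $g_0,\dots,g_r,g_r',\dots,g_1'$ is $u_j$ times the product of the scalars on the path from $g$ to $g_{j-1}$. Likewise its $W_j'$-block is $u_j'$ times the product on the path from $g$ to $g_j'$. Conversely, given \eqref{prod}, these formulas solve \eqref{vec}.

Thus $\Mt$ is the subscheme of the affine space with the $n+3r+1$ coordinates $u,u',w,x,y$ given by \eqref{quad}, \eqref{prod} and the open condition that all $g_j$ and $(g_j',w_j)$ be unimodular. In particular, at every point,
\begin{equation}\label{unimod}
(u_j,x_j)\ne0,\qquad (u_{r+1},y_{r+1})\ne0,\qquad (u_j',y_j,w_j)\ne0\qquad(2\le j\le r).
\end{equation}

\begin{Lemma}\label{jac}
At every point of $\Mt$, the differentials of $Q_2,\dots,Q_{r+1}$ with respect to the variables $u,u',w$ are linearly independent.
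\end{Lemma}
\begin{proof}
Suppose $\sum\mu_jdQ_j=0$, and let $[a,b]$ be a maximal interval on which $\mu_j\neq0$. The variables $u_j,u_j'$ occur only in $Q_j$, and $\omega,\kappa$ are perfect. So $u_j$ and $u_j'$ vanish at the point for $j\in[a,b]$.

If $b\le r$, then $x_b\ne0$ by \eqref{unimod}, and the coefficient $-\mu_bx_b$ of $dw_b$ is non-zero. Hence $b=r+1$. Then $y_{r+1}\ne0$, and $Q_{r+1}=0$ gives $w_r=0$. For $j=r,r-1,\dots,a$ in turn, $w_j=0$ gives $y_j\ne0$ by \eqref{unimod}, and then $Q_j=0$ gives $w_{j-1}=0$. In particular $y_a\ne0$. So the coefficient $\mu_ay_a$ of $dw_{a-1}$ is non-zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}(1)]
By Lemma \ref{jac}, $\Mt$ is smooth of relative dimension $n$ over $O_{\breve F}[x,y]/(\prod x_j\prod y_j-\pi)$. Hence ${\rm M}'$ is flat and regular of dimension $n$, and the scalars vanishing at a point are part of a regular system of parameters there.

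It remains to prove $\Ms={\rm M}'$. By flatness we may invert $\pi$. All terms of \eqref{cycle} then become $N\otimes R=D^+\oplus D^-$, where $D^\pm=\ker(\Pi\mp\pi)$ are dual Lagrangians. All $\cP_j$ equal $\ell\oplus D^-$ for one line $\ell\subset D^+$. Condition (c) gives $\cF_r=\ell\oplus(\ell^\perp\cap D^-)$, and all $\cF_j$ equal $\cF_r$. This subbundle is $\Pi$-stable, equals its orthogonal complement, and has $\ell$ as a splitting line. So all the conditions defining $\Ms$ hold.
\end{proof}

The last paragraph also shows that $\Ms$ has the same generic fiber $\PP^{n-1}$ as the canonical local model of signature $(n-1,1)$. Being flat, it is a modification of that model.

\subsection{Coordinates for the strata models}
Let $\La\in\Delta$ have type $2t$, and write $\bar W_j=W_j\otimes\bar k$. For lattices $K\subset\breve\Gamma\subset\pi^{-1}K$, the kernel of $K/\pi K\to\breve\Gamma/\pi\breve\Gamma$ is $\pi\breve\Gamma/\pi K$. We need the following instances.
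\begin{itemize}
\item In position $0$, the space $E=\pi\bL/\pi M_1\subset\bar W_1$ has dimension $h_1-t$.
\item In position $2\le j\le r$, the space $E=\pi\bL^\sharp/\pi B_{j-1}\subset\bar W_j$ has dimension $t-h_{j-1}$. Its annihilator $E^\perp\subset\bar W_j'$ under $\omega$ is $\pi\bL/\pi M_j$.
\item In position $r+1$, the space $E=\pi\bL^\sharp/\pi B_r\subset\bar W_{r+1}$ has dimension $t-h_r$. It is isotropic for $\kappa$, because $\pi\La^\sharp\subset\La$.
\end{itemize}

\begin{Proposition}\label{linear}
On the special fiber of $\Mt$, the condition attached to $\La$ is:
\[
\begin{array}{c|l}
\text{position}&\text{equations}\\ \hline
0&x_1=0,\quad u_1\in E\\
1&y_1=0\\
2\le j\le r&x_j=y_j=0,\quad u_j\in E,\quad u_j'\in E^\perp\\
r+1&y_{r+1}=0,\quad u_{r+1}\in E
\end{array}
\]
\end{Proposition}
\begin{proof}
By \eqref{image}, the conditions in the four cases are: $g_0\in E$; $g_1'=0$; $g_{j-1}\in E$ and $g_j'\in E^\perp$; $g_r\in E$. The displayed equations imply these, since the remaining blocks of each vector are divisible by the scalar of the arrow leaving it.

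Conversely, as $\pi=0$, each of these conditions makes the image of the vector under the next step of \eqref{vec} vanish. In positions $0$ and $1$ this gives $x_1=0$ and $y_1=0$, by unimodularity. In position $j$ it gives $x_j=0$ and $y_jg_{j-1}'=0$. Then $Q_j=0$ gives $y_jw_{j-1}=0$, so $y_j=0$. In position $r+1$ it gives $y_{r+1}g_r'=0$, while $y_{r+1}w_r=0$ because $E$ is isotropic. So $y_{r+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}(2)]
The equations of Proposition \ref{linear}, for $\La\in\Delta$, define a linear subspace of $\mathbb A^{n+3r+1}_{\bar k}$. On it, \eqref{prod} holds identically, and so does $Q_j=0$ for each occupied position $j\ge2$. The other $Q_j$ involve none of the constrained variables, and their differentials are independent by Lemma \ref{jac}. So the preimage of $\cM(\Delta)$ in $\Mt$ is smooth.

The number of independent linear equations is $c_j$ in an occupied position $j\le1$, and $c_j+1$ in an occupied position $j\ge2$. Hence the preimage has dimension $n+2r+1-c(\Delta)$. Subtracting the dimension $2r+1$ of the torus gives the result.
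\end{proof}

\section{Blow-up models}\label{secBl}
Let ${\rm M}^{\rm full}_I$ be the flat closure of the model in which all $\cF_j$ and all $\cF_j'$ carry splitting lines. This is the literal extension of the definition in \cite{HLS1}. The following result explains why we do not use it, and is not needed later.

\begin{Proposition}\label{full}
If $r\ge2$ and $h_2<n/2$, the special fiber of ${\rm M}^{\rm full}_I$ is not reduced.
\end{Proposition}
\begin{proof}
On the generic fiber, the splitting line in $\cF_j'$ corresponds to $Rg_j'$, by \eqref{image}. So ${\rm M}^{\rm full}_I$ is the blow-up of $\Ms$ in $\mathfrak b_2\cdots\mathfrak b_r$, where $\mathfrak b_j$ is generated by the coordinates of $g_j'$.

Take $x_2=y_2=0$, $u_2'=0$, all other scalars equal to $1$, and the remaining $u_j,u_j'$ general. Solve \eqref{quad} for $w_r,\dots,w_2$. Then $w_2\neq0$ because $n>2h_2$, and we obtain a point of $\Mt$. Near it, $\mathfrak b_j$ is the unit ideal for $j>2$, and $\mathfrak b_2=(u_2',y_2)$. The equation $Q_2=0$ gives $x_2\in\mathfrak b_2$, so $\pi\in\mathfrak b_2^2$. Thus $\pi$ vanishes to order at least two on the exceptional divisor.
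\end{proof}

\section{Properties of Bruhat--Tits strata}\label{secP}
\subsection{Smoothness}
Let $z\in\N_I(\bar k)$, with completed local ring $(\cO,\fm)$. We form $\Ms$ using the lattices $M_j$ of $z$, so that $z$ defines a point $\bar z\in\Ms(\bar k)$. A \emph{trivialization} of a deformation of $z$ is an isomorphism of the cycle of modules $D(X_j),D(X_j^\vee)$ with \eqref{cycle}, which respects $\Pi$ and the pairings and is the identity at $z$.

Since $p$ is odd, trivializations exist, and they lift to the values of the crystals on square-zero thickenings. This is \cite[Theorem 3.16]{RZ}, whose proof is the same over $O_{F_0}$: one lifts bases of the cokernels of the arrows, and corrects the pairing by the square root of a self-adjoint automorphism congruent to $1$. Over $\cO/(\fm^2,\pi)$, the crystals provide a canonical trivialization.

Extend the canonical trivialization to $\cO$. By the theory of the local model diagram \cite[3.26--3.33]{RZ}, the filtrations then define an isomorphism
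\begin{equation}\label{iso}
\widehat\cO_{\Ms,\bar z}\cong\cO .
\end{equation}
Thus $\N_I$ is regular and semi-stable of dimension $n$.

\begin{Proposition}\label{smooth}
If $z\in\cS(\Delta)(\bar k)$, then $\cS(\Delta)$ is smooth of dimension $n-c(\Delta)$ at $z$.
\end{Proposition}
\begin{proof}
Let $R'\to R$ be a square-zero extension of local Artinian $\bar k$-algebras, and take a deformation of $z$ in $\cS(\Delta)(R)$. Insert the groups $X_\La,X_{\La^\sharp}$, for $\La\in\Delta$, into the cycle of isogenies. Evaluate the crystals on $R'$, and trivialize this longer polarized cycle as above.

The Hodge filtration of a constant group $X_\Gamma$ is $\Pi D(X_\Gamma)$, whatever the trivialization. So the filtrations over $R$ give a point of $\cM(\Delta)(R)$. It lifts to $R'$ by Theorem \ref{models}. By Grothendieck--Messing theory, the lift defines a point of $\N_I(R')$ over which the isogenies to the constant groups $X_\Gamma$ lift and kill the required lines. This is a point of $\cS(\Delta)(R')$, which proves smoothness.

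The canonical trivialization identifies $T_z\cS(\Delta)$ with $T_{\bar z}\cM(\Delta)$ in the same way. This gives the dimension.
\end{proof}

\subsection{Varieties of Deligne--Lusztig type}\label{secDL}
Fix $\La$. Put $\Gamma_j=\La$ for $0\le j\le r$, except that $\Gamma_0=\pi\La$ if $\La$ has position $0$. At every point of $\cS(\La)$,
\[
\breve\Gamma_j\subset B_j\cap L_j\qquad\text{and}\qquad P_j\subset\pi^{-1}\breve\Gamma_j .
\]
Indeed, the first inclusion follows from \S\ref{secS}. For the second, we have $\pi P_r\subset M_r+\tau^{-1}M_r\subset\bL$ in positions at most $r$, while $P_r\subset\bL^\sharp$ in position $r+1$ and $P_0\subset\bL$ in position $0$.

As in \cite{HLS2}, one must avoid a Frobenius twist in the next statement. For this reason we record $L_j$ and not $B_j$.

\begin{Proposition}\label{embed}
The map $z\mapsto(L_j/\breve\Gamma_j,P_j/\breve\Gamma_j)_j$ comes from a closed immersion of $\cS(\La)$ into a product of Grassmannians of the spaces $\pi^{-1}\breve\Gamma_j/\breve\Gamma_j$. For $\Delta\ni\La$, it identifies $\cS(\Delta)$ with the reduced subvariety given by the lattice conditions of Proposition \ref{points} and Definition \ref{defS}.
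\end{Proposition}
\begin{proof}
Let $X$ be $X_j^\vee$, or $X_1$ if $j=0$. Over $\cS(\La)$ we have a map $f:D(X)\to D(X_{\pi^{-1}\Gamma_j})$ to a constant bundle. At a closed point it is the map $B_j/\pi^2B_j\to\pi^{-1}\breve\Gamma_j/\pi\breve\Gamma_j$. Its kernel lies in $\Fil(X)$, and the images of $\Fil(X)$ and $\cP(X)$ are $\pi L_j/\pi\breve\Gamma_j$ and $\pi P_j/\pi\breve\Gamma_j$.

All ranks are constant, and $\cS(\La)$ is reduced by Proposition \ref{smooth}. So these images are subbundles, with preimages $\Fil(X)$ and $\cP(X)$. This defines the morphism. It is injective on points, since $B_j=\tau L_j$.

Over $\bar k[\epsilon]$, the map $f$ is constant in the canonical trivialization. If a tangent vector maps to zero, all $\Fil(X)$ and $\cP(X)$ are therefore constant, and the tangent vector is zero. A proper morphism that is injective on points and on tangent vectors is a closed immersion. The last assertion holds because $\cS(\Delta)$ is reduced.
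\end{proof}

We spell out the result for one lattice $\La$, of type $2t$ and position $j$. The space $V_\La=\bL^\sharp/\bL$ is symplectic, and $V_\La'=\pi^{-1}\bL/\bL^\sharp$ is orthogonal. On both, $\tau$ induces the Frobenius $\Phi$. Call a pair of subspaces $(L,P)$ a \emph{Frobenius pair} if $L+\Phi L\subset P$ and $\dim P=\dim L+1$.
\begin{itemize}
\item For $j\ge2$, let $S_\La$ be the variety of increasing sequences of Frobenius pairs $(L_i,P_i)_{0\le i<j}$ in $V_\La$, with $\dim L_i=t+h_i$ for $i\ge1$ and $L_0=L_1^\perp$.
\item For $j\le r$, let $R_\La$ be the variety of increasing sequences of Frobenius pairs $(L_i,P_i)_{\max(j,1)\le i\le r}$ in $V_\La'$, with $L_i$ isotropic of dimension $h_i-t$ and $P_r\perp(L_r\cap\Phi L_r)$.
\end{itemize}
Then $\cS(\La)\cong S_\La\times R_\La$ for $2\le j\le r$, and $\cS(\La)\cong S_\La$ for $j=r+1$. For $j=1$, the choice of $P_0$ makes $\cS(\La)$ a $\PP^{2h_1}$-bundle over $R_\La$. For $j=0$, it is the variety of points of $R_\La$ together with a hyperplane of $L_1$ contained in $\Phi L_1$, namely $P_0^\sharp/\bL^\sharp$. For $r=1$, related varieties appear in \cite{HLSY,ZZ2}.

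\subsection{Connected components}
Call a lattice $K\subset N$ \emph{close} if $(K+\tau K)/K$ has length at most one. This property is preserved by $\tau^{\pm1}$, $\pi^{\pm1}$ and $\sharp$.

We use the following theorem of G\"ortz \cite[Theorem 1.1]{Go}. For a connected reductive group over $k$, the union of the Deligne--Lusztig varieties $X(1)$ and $X(s)$, for all simple reflections $s$, is connected.

\begin{Proposition}\label{conn}
For every $I$-flag $\Delta$, the scheme $\cS(\Delta)$ has exactly one connected component if $h_r<n/2$, and exactly two if $h_r=n/2$.
\end{Proposition}
\begin{proof}
Write $\Delta=\{\La_1\supset\dots\supset\La_m\}$, and consider the $k$-group
\[
G={\rm Sp}(V_{\La_1})\times\prod_{i<m}{\rm GL}(\La_{i+1}^\sharp/\La_i^\sharp)\times{\rm SO}(V_{\La_m}').
\]
Let ${\rm Fl}$ be the variety of chains $L_1\subset\dots\subset L_r$ of duals of vertex lattices of types $2h_j$ that are comparable with all $\bL_i^\sharp$. If $h_r<n/2$, it is a partial flag variety of $G$. If $h_r=n/2$, it is the disjoint union of two such varieties, according to the family of the Lagrangian $L_r/\bL_m^\sharp$. In that case $C$ has no vertex lattice of type $n$, so $V_{\La_m}'$ is non-split and $\Phi$ exchanges the two families. Let $Y\subset{\rm Fl}$ be the closed subset where all $L_j$ are close.

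\emph{Step 1: $Y$ meets each component of ${\rm Fl}$ in a non-empty connected set.} The full flag variety of $G$ surjects onto that component. The preimage $\tilde Y$ of $Y$ is defined by a closed $G$-invariant condition on the pair formed by a flag and its Frobenius image. So $\tilde Y$ is a union of closures of varieties $X(w)$.

If two full flags are equal or adjacent, their members of any given dimension meet in codimension at most one. This also holds for Lagrangians of opposite families, one taken from each flag. Hence $\tilde Y$ contains $X(1)$ and all $X(s)$. Every irreducible component of $\overline{X(w)}$ meets $X(1)$, because the Lang map is finite \'etale and the closure of a Bruhat cell in $G$ is irreducible and contains $1$. By G\"ortz's theorem, $\tilde Y$ is connected.

\emph{Step 2: the proper map $\cS(\Delta)\to Y$ has non-empty connected fibers.} Given a point of $Y$, we choose $P_r,P_{r-1},\dots,P_0$ in this order. The condition on $P_j$ is $B_j+L_j\subset P_j\subset K_j$, with $K_j$ as follows.
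\begin{itemize}
\item If $j\ge1$ and position $j+1$ is occupied, $K_j=\bL^\sharp$ for the largest $\La\in\Delta$ of that position.
\item If $j=0$ and position $0$ is occupied by $\La$, then $K_0=\bL$.
\item Otherwise $K_j=P_{j+1}$ for $j<r$, and $K_r=\pi^{-1}(M_r+\tau^{-1}M_r)$.
\end{itemize}
In each case $K_j\supset B_j+L_j$ and $K_j\ne B_j$. For $j=r$ and $h_r=n/2$ this uses $B_r\ne L_r$, which holds because $\Phi$ exchanges the families. If $B_j\ne L_j$, the only choice is $P_j=B_j+L_j$. Otherwise the choices form the non-empty projective space of lines in $(K_j\cap\pi^{-1}B_j)/B_j$. This proves Step 2, and the proposition follows.
\end{proof}

\subsection{Simultaneous linear equations}
The trivialization in the proof of Proposition \ref{smooth} depends on $\Delta$. So Proposition \ref{linear} does not by itself linearize all the strata through a point. We construct equations that depend linearly on $\varphi\in\Gamma^*$, in the spirit of the obstruction calculus for special divisors in \cite{Ho}.

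\begin{Proposition}\label{formal}
Assertion (4) of Theorem \ref{main} holds at every $z\in\cS^\circ(\Delta)(\bar k)$.
\end{Proposition}
\begin{proof}
Use \eqref{iso} and choose $g_j,\beta_j$ over $\cO$. The coordinates of \S\ref{secM} then become elements of $\cO$. Let $\fs$ be the ideal generated by the scalars that vanish at $z$, and take differentials in $\fm/(\fm^2+\fs)$. Up to units, the scalars do not depend on the trivialization. So those listed in Proposition \ref{linear} for a position vanish on all strata of that position.

To each occupied position other than $1$ we attach one or two triples $(g,\Gamma^-,\Gamma^+)$:
\[
\begin{array}{c|c|l}
\text{position}&\text{members of }\Delta&\text{triples}\\ \hline
0&\La_a&(g_0,\La_a,\La_a^\sharp)\\
2\le j\le r&\La_a\subset\La_b&(g_{j-1},\La_b^\sharp,\La_a^\sharp),\quad(g_j',\La_a,\La_b)\\
r+1&\La_a&(g_r,\La_a^\sharp,\pi^{-1}\La_a)
\end{array}
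\]
We allow $\La_a=\La_b$. In each triple, $g\in\bar D(X)$ for one of our groups $X$, whose lattice $K$ at $z$ satisfies $\pi\breve\Gamma^+\subset K\subset\breve\Gamma^-$. Modulo $\fs$, the vector $g$ equals its block $u$, which is $u_1$, $u_j$, $u_j'$ or $u_{r+1}$ respectively. For $\Gamma^-\subset\Gamma\subset\Gamma^+$, put $E_\Gamma=\pi\breve\Gamma/\pi K$, a subspace of that block.

If $z\in\cS(\La)$, then $\La\in\langle\Delta\rangle$. For each triple in the position of $\La$, the appropriate lattice $\Gamma\in\{\La,\La^\sharp\}$ therefore lies between $\Gamma^-$ and $\Gamma^+$. On $\cS(\La)$ we have $X\preceq\Gamma$, and $g$ maps to zero in $\bar D(X_\Gamma)$.

\emph{Step 1: relations among differentials.} Consider the functions $l(u)$, for all triples and all linear forms $l$ on the block that vanish on $E_{\Gamma^-}$. They vanish at $z$ and are semi-invariant under the torus. So the relations among their differentials can be computed on $\Mt$, where they are combinations of the $dQ_j$. For an occupied $j\ge2$, the relation $dQ_j=0$ reads
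\[
\omega(du_j,u_j'(z))+\omega(u_j(z),du_j')=0,\qquad\text{or}\qquad\kappa(u_{r+1}(z),du_{r+1})=0 .
\]
By Lemma \ref{jac}, the $dQ_j$ with $j$ unoccupied cannot contribute. So there is exactly one relation for each occupied $j\ge2$; it is non-trivial because $u_j(z)\ne0$ by \eqref{unimod}. By Proposition \ref{linear} applied at $\bar z$, it involves only forms that vanish on the spaces $E_{\Gamma^+}$.

\emph{Step 2: equations.} Fix a triple, and let $Z\subset\operatorname{Spf}\cO/\pi$ be the locus $X\preceq\pi^{-1}\Gamma^-$. It contains the germs of all strata of this position through $z$, since $\Gamma^+\subset\pi^{-1}\Gamma^-$. It also contains $\operatorname{Spec}\cO/(\fm^2,\pi)$. Indeed, there each $\varphi\in(\Gamma^-)^*$ induces a constant map $\varphi_*$ on the crystals, and $\Pi\varphi_*$ has image in $\Pi D(\mathbb Y)=\Fil(\mathbb Y)$.

For $\varphi\in(\Gamma^-)^*$, let $f(\varphi)\in\cO_Z$ be the coefficient of $\Pi$ in
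\[
(\pi\varphi)_*(\tilde g)\in D(\mathbb Y_Z)=\cO_Z\oplus\cO_Z\Pi .
\]
The map $f$ is $O_{F_0}$-linear. Lift it to an $O_{F_0}$-linear map with values in $\cO/\pi$. Wherever $\varphi_*$ is defined on $Z$, we have $f(\varphi)=\varphi_*(g)\in\bar D(\mathbb Y)$. This has two consequences.
\begin{itemize}
\item If $\varphi\in\Gamma^*$, with $\La$ and $\Gamma$ as above, then $f(\varphi)$ vanishes on $\cS(\La)$.
\item We have $f(\varphi)\equiv\bar\varphi(u)$ modulo $\fm^2+\fs$, where $\bar\varphi$ is the form induced on $K/\pi K$.
\end{itemize}
As $\varphi$ runs over $\Gamma^*$, the forms $\bar\varphi$ span the annihilator of $E_\Gamma$.

\emph{Step 3: coordinates.} We select three kinds of functions.
\begin{itemize}
\item[(A)] The scalars that vanish at $z$.
\item[(B)] For each occupied position, some of the $f(\varphi)$ with $\varphi\in(\Gamma^+)^*$, taken from its triples, whose differentials form a basis of the span of all such differentials.
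\item[(C)] For each triple, the $f(\varphi_i)$, where the $\varphi_i$ lift a $k$-basis of $(\Gamma^-)^*/(\Gamma^+)^*$.
\end{itemize}
In (C), the $\bar\varphi_i$ give a basis of the dual of $E_{\Gamma^+}/E_{\Gamma^-}$. By Step 1, the differentials of all the functions in (B) and (C) are therefore independent. So (A), together with lifts of (B) and (C) to $\cO$, extends to a regular system of parameters. After one scalar is multiplied by a unit, the product of the functions (A) is $\pi$.

Let $z\in\cS(\La)$. The ideal of $\cS(\La)$ contains the scalars and the functions (B) of its position. For each triple of that position, it also contains the $k$-linear combinations of the functions (C) given by the subspace $\Gamma^*/(\Gamma^+)^*$. These linear forms span a space whose dimension is the number of equations in Proposition \ref{linear}, less one if the position is at least $2$. That number is $c(\{\La\})$. So they define a regular closed subscheme of dimension $n-c(\{\La\})$ containing the germ of $\cS(\La)$. By Proposition \ref{smooth}, the two coincide.
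\end{proof}

\section{Bruhat--Tits stratification}\label{secBT}
It remains to show that the strata cover the basic locus. A \emph{self-dual chain} is a non-empty totally ordered set of lattices in $N$ that is stable under $\pi^{\pm1}$ and $\sharp$. The next lemma is a version for chains of the ``crucial lemma'' of \cite{Vol,RTW} and \cite[Proposition 5.3]{HLS2}, and a lattice counterpart of the results of \cite{GHN}. We give a direct proof.

\begin{Lemma}\label{crucial}
Every self-dual chain of close lattices is contained in a self-dual chain that has a $\tau$-stable vertex lattice among its members.
\end{Lemma}
\begin{proof}
Enlarge the chain to a maximal self-dual chain of close lattices $\dots\subsetneq K_i\subsetneq K_{i+1}\subsetneq\cdots$. Suppose that no member is $\tau$-stable. Put
\[
K_i^+=K_i+\tau K_i,\qquad H_i=\sum_{a\ge0}\tau^aK_i,\qquad e_i=\operatorname{length}(H_i/K_i).
\]
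The $e_i$ are finite, since $K_i$ lies in some $\breve\Gamma$. They are periodic in $i$. For each $i$ there are two cases.

\emph{Case 1: $K_i^+\not\subset K_{i+1}$.} Then $K_i^+/K_i\to K_{i+1}^+/K_{i+1}$ is an isomorphism. So $\tau$ maps $K_{i+1}+H_i$ into itself, and this lattice equals $H_{i+1}$. Hence $e_{i+1}\le e_i$.

\emph{Case 2: $K_i^+\subset K_{i+1}$.} The lattice $K_i^+$ is close, because $\tau K_i$ has colength one in both $K_i^+$ and $\tau K_i^+$. Adjoin all $\pi^aK_i^+$ and $\pi^a(K_i^+)^\sharp$ to the chain. Each lies between two consecutive members. Two of them can fall into the same interval only if $K_{i+1}=\pi^aK_i^\sharp$ for some $a$. In that case $\hh(K_i^+,K_i)\subset\pi^aO_{\breve F}$. Applying $\tau$ gives $\hh(\tau K_i,\tau K_i)\subset\pi^aO_{\breve F}$ as well, so $K_i^+\subset\pi^a(K_i^+)^\sharp$. Thus the enlarged set is still a chain. By maximality $K_{i+1}=K_i^+$, and $e_{i+1}=e_i-1$.

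The sequence $(e_i)$ is periodic and non-increasing, so Case 2 never occurs. Hence $K_0^+/K_0\to K_i^+/K_i$ is an isomorphism for every $i\ge0$. This is absurd, since $K_0^+\subset K_i$ for large $i$.

So the chain has $\tau$-stable members. Let $K$ be the largest one with $K\subset K^\sharp$. The lattices $\pi^{-1}K$ and $\pi K^\sharp$ are mutually dual $\tau$-stable members, so the smaller of the two is contained in $K$. Hence $\pi K^\sharp\subset K$, and $K$ is a vertex lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The covering.} Let $z\in\N_I(\bar k)$. Its lattices $M_j$ are close by Proposition \ref{points}. By Lemma \ref{crucial}, there is a vertex lattice $\La\subset C$ with $\bL$ comparable to every $M_j$. If $M_1$ is $\tau$-stable, then $z\in\cS(M_1\cap C)$. Otherwise choose such a $\La$ of smallest position $j$; necessarily $j\ne1$. If $j=0$, then $P_0=B_0+L_0\subset\bL$. If $j\ge2$, then $M_{j-1}$ is not $\tau$-stable, by minimality, so $P_{j-1}=B_{j-1}+L_{j-1}\subset\bL^\sharp$. In both cases $z\in\cS(\La)$.

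\emph{Part (2)(i).} Suppose that the intersection has a $\bar k$-point. By Definition \ref{defS}, the members $\La$ of $\Sigma$ satisfy, according to their position,
\[
M_1\subsetneq P_0\subset\bL,\qquad \bL=M_1,\qquad M_j\subset\bL\subset P_{j-1}^\sharp\subsetneq M_{j-1},\qquad \bL\subset P_r^\sharp\subsetneq M_r .
\]
The extremal lattices satisfy the same relations. Each of them lies between two vertex lattices, so it is a vertex lattice, and it has the right position. Extremal lattices of different positions are separated by some $M_i$. So $\Sigma$ is admissible. Conversely, if $\Sigma$ is admissible, the intersection equals $\cS(\Sigma^\flat)$ by \eqref{cap}, and this is non-empty by Proposition \ref{conn}.

\emph{Parts (1) and (2)(ii).} Projectivity, smoothness, the dimension and the components are given by \S\ref{secS} and Propositions \ref{smooth} and \ref{conn}. If $\La\in\langle\Delta\rangle$, then $(\Delta\cup\{\La\})^\flat=\Delta$, so $\cS(\Delta)\subset\cS(\La)$.

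If $\La\notin\langle\Delta\rangle$, then $\cS(\Delta)\cap\cS(\La)$ is empty or equal to $\cS(\Delta_1)$, where $\Delta_1=(\Delta\cup\{\La\})^\flat$. In passing from $\Delta$ to $\Delta_1$, either a new position is occupied, or $t$ increases in position $0$, or $t$ decreases in position $r+1$, or $t'-t$ increases in a position $2\le j\le r$. By \eqref{codim}, $c(\Delta_1)>c(\Delta)$. So the intersection is nowhere dense in $\cS(\Delta)$. This proves (2)(ii). Since only finitely many $\cS(\La)$ meet $\cS(\Delta)$, it also shows that $\cS^\circ(\Delta)$ is open and dense.

\emph{The partition.} For a point $z$, let $\Sigma(z)$ be the finite non-empty set of $\La$ with $z\in\cS(\La)$. Then $z\in\cS^\circ(\Delta)$ if and only if $\Sigma(z)=\langle\Delta\rangle$. By (2)(i) and (2)(ii), this holds for $\Delta=\Sigma(z)^\flat$. It holds for no other $\Delta$, because $\langle\Delta\rangle^\flat=\Delta$.

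\emph{Part (2)(iii).} If $\langle\{\La\}\rangle=\{\La\}$, a dense open subset of $\cS(\La)$ lies in no other $\cS(\La')$. Otherwise $\cS(\La)$ lies in a stratum of larger dimension. The first alternative holds in positions $1,\dots,r$. It holds in position $0$ exactly when $\La$ is maximal, that is, self-dual, and in position $r+1$ exactly when $\La$ is minimal.

\emph{Parts (3) and (4).} These are the results of \S\ref{secDL} and Proposition \ref{formal}. The latter applies to every closed point, by the partition.
\end{proof}

\section{Appendix}
We compare with \cite{HLS1,ZZ} when $I=\{h\}$ and $h<n/2$. Those papers consider the flat closure in the space of data (a) and (b) such that $\lambda'$ also respects the splitting lines. On $\N_I$ this extra condition holds, by \eqref{vec}. On the generic fiber of their local model, (c) holds because $\alpha$ and $\beta$ are independent. By Theorem \ref{models}, their flat closure is therefore $\N_I$, and (c) is its moduli description.

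Let $\La_0$ have type $2h$. Then $\cS(\La_0)$ is their exceptional divisor. Away from these divisors $P_j=B_j+L_j$, and the conditions $\prec$ and $\preceq$ agree on points. By Theorem \ref{main}(1), for $t\ne h$ the scheme $\cS(\La)$ is thus the strict transform of the stratum of \cite{HLS2}. These strict transforms are the strata $\mathcal Z(\La)$, for $t>h$, and $\mathcal Y(\La^\sharp)$, for $t<h$, as they are used in \cite[\S\S4--6]{ZZ}. Formula \eqref{codim} returns the dimensions $t+h$, $n-t-h-1$ and $t_1-t_2-1$ found there.

By Proposition \ref{embed}, $\cS(\La_0)$ is the variety of pairs $P_0\subset P_1\subset\pi^{-1}\bL_0$ with $P_0/\bL_0$ and $P_1/\bL_0^\sharp$ of length one. This is the blow-up of $\PP^{n-1}$ along $\PP^{2h-1}$. For a vertex lattice $\La\supsetneq\La_0$, the condition $P_0\subset\bL$ cuts out $\PP^{h-t-1}\times\PP^{n-2h-1}$. Both results agree with \cite[Theorem 1.1]{ZZ}. Two other assertions of that theorem need to be amended.
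\begin{itemize}
\item For a vertex lattice $\La\subsetneq\La_0$, the condition $P_1\subset\bL^\sharp$ shows that $\mathcal Z(\La)\cap\mathcal Z(\La_0)$ is the blow-up of $\PP^{t+h-1}$ along $\PP^{2h-1}$. This is a $\PP^{2h}$-bundle over $\PP^{t-h-1}$. For $h\ge1$ and $t\ge h+2$ it is not the product stated in part (2)(iii) there: its exceptional divisor is not nef, whereas every effective divisor on a product of projective spaces is nef.
\item In part (2)(i) there, one must also require that $\La+\La'$, respectively $\La\cap\La'$, is not of type $2h$. Otherwise the strict transforms are disjoint, by Theorem \ref{main}(2)(i).
\end{itemize}

\end{document}
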